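\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Rational projective spaces]
{Smooth manifolds with rational cohomology rings generated by one element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rational projective space is a closed oriented smooth manifold whose rational cohomology ring is $\Q[x]/(x^{m+1})$.
For every degree $d$ of the generator, we decide whether such a manifold exists for all but finitely many $m$.
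The answer is governed by the smallest binary digit sum of a multiple of $d$.
For $d=8$ we show that every $m$ occurs, so rational octonionic projective spaces exist in all dimensions $8m$.
In contrast, an almost complex rational projective space has $d\le 4$ unless it is a rational homology $6$-sphere.
\end{abstract}\maketitle

\section{Introduction}

Let $d$ be a positive even integer and let $m\ge1$.
A \emph{rational projective space of type $(d,m)$} is a closed oriented smooth manifold $M$ with
\[
H^*(M;\Q)\cong\Q[x]/(x^{m+1}),\qquad \deg x=d.
\]
The classical examples are the even spheres, $\C P^m$, $\mathbb HP^m$ and the Cayley plane $\mathbb OP^2$.
With integer coefficients no other types occur, by the Hopf invariant one theorem and its odd primary analogues (see \cite[Section 4.L]{Hat}).
In particular, there is no octonionic projective space beyond the plane.

With rational coefficients there are more examples.
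When $m$ is odd the middle cohomology vanishes, and the rational surgery of Barge \cite{Bar} and Sullivan \cite{Sul} realizes every type with zero Pontryagin classes.
When $m$ is even the signature is $\pm1$, and existence becomes a Diophantine problem involving Bernoulli numbers.

For $m=2$, Su \cite{Su14} showed that there is no example of dimension $24$ and found one of dimension $32$.
Fowler and Su \cite{FS} proved that, beyond the classical cases, the dimension has the form $8(2^a+2^b)$.
Kennard and Su \cite{KS} reduced the problem to a quadratic congruence and found examples of dimensions $128$ and $256$.
Much less is known for even $m>2$.
The case $d=8$ was taken up in \cite{FS}, and some examples were derived from rational projective planes in \cite{KS}.
To our knowledge, only finitely many types with $d>4$ and $m$ even were known to occur.

Our main result solves the realization problem in each degree $d$, up to finitely many values of $m$.
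Let $\alpha(n)$ be the number of ones in the binary expansion of $n$, and set
\[
s(d):=\min\{\alpha(jd)\mid j\ge1\}.
\]

\begin{theorem}\label{thm:main}
Let $d$ and $m$ be even. If a rational projective space of type $(d,m)$ exists, then
\begin{equation}\label{eq:cond}
m\equiv 0\quad
\begin{cases}
\bmod\ 2^{s(d)-1} & (d\equiv0 \bmod 4),\\
\bmod\ 2^{s(d)} & (d\equiv2 \bmod 4).
\end{cases}
\end{equation}
Conversely, for each $d$ there is a number $m_0(d)$ such that a simply connected rational projective space of type $(d,m)$ exists for every even $m\ge m_0(d)$ satisfying \eqref{eq:cond}.
\end{theorem}

In the octonionic case there are no exceptions.

\begin{theorem}\label{thm:oct}
For every $m\ge1$ there is a simply connected rational projective space of type $(8,m)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $d=6,10$ condition \eqref{eq:cond} reads $4\mid m$, and for $d=14$ it reads $8\mid m$.
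For $d=12,16,20,24$ all large $m$ occur.
Every even $d$ is the degree of the generator of infinitely many rational projective spaces with odd Euler characteristic.
\item The bound $m_0(d)$ cannot be dropped in general, since the type $(12,2)$ satisfies \eqref{eq:cond} and does not occur \cite{Su14}.
We do not determine the exceptional $m$ for general $d$.
In particular, we do not classify rational projective planes.
\end{enumerate}
\end{remark}

The almost complex version of the problem was solved for $m=1$ by Albanese and Milivojevi\'c \cite{AM}, and for $m=2$ by Hu \cite{Hu} and Su \cite{Su22}.
We find the possible degrees without any restriction on $m$.

\begin{theorem}\label{thm:ac}
If a rational projective space of type $(d,m)$ is almost complex, then $d=2$, $d=4$, or $(d,m)=(6,1)$.
\end{theorem}

All three cases occur: the examples are $\C P^m$, a manifold of type $(4,3)$ due to Milivojevi\'c \cite{Mil}, and $S^6$.
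We leave open which $m$ occur when $d=4$.

Section 2 recalls rational surgery and reduces the existence problem to one problem for each prime.
Section 3 proves that \eqref{eq:cond} is necessary.
Section 4 solves the local problems for large $m$.
The difficulty there is that we do not know which primes divide the numerators of Bernoulli numbers.
We treat each fixed odd prime by the Ferrero--Washington theorem, and large primes by a zero estimate for exponential polynomials together with Weil's bound.
Theorems \ref{thm:oct} and \ref{thm:ac} are proved in Sections 5 and 6.

\section{Pontryagin numbers of rational projective spaces}

Until the end of Section 5, $m$ is even. We put
\[
(k,r,y):=
\begin{cases}
(d/4,\ m,\ x) & (d\equiv0\bmod4),\\
(d/2,\ m/2,\ x^2) & (d\equiv2\bmod4),
\end{cases}
\qquad N:=kr,\qquad s:=s(d)=s(k).
\]
Then $dm=4N$, the class $y$ has degree $4k$, and every Pontryagin class is a multiple of a power of $y$.
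Condition \eqref{eq:cond} says that $2^{s-1}\mid r$.
We write $\Z_p$ for the $p$-adic integers, $v_p$ for the valuation, and $[y^r]F$ for the coefficient of $y^r$ in $F$.

Let $\Omega_*$ be the oriented bordism ring modulo torsion.
Pontryagin numbers embed $\Omega_{4N}$ as a lattice in the dual of $H^{4N}(BSO;\Q)$.
The following is the case of the Barge--Sullivan theorem that we need.

\begin{theorem}[\cite{Bar,Sul}, see also {\cite[Theorem 2.1]{Su14}}]\label{thm:BS}
Let $N\ge2$ and $A=\Q[x]/(x^{m+1})$.
Suppose that we are given classes $p_i\in A^{4i}$ and a linear form $\mu$ on $A^{4N}$ such that $\mu(x^m)$ is a nonzero square.
If the numbers $\mu(p_{i_1}\cdots p_{i_l})$ are the Pontryagin numbers of an element of $\Omega_{4N}$ of signature $1$, then $A$ is the rational cohomology ring of a simply connected closed smooth manifold.
\end{theorem}

Write the total Pontryagin class as $P=\prod_i(1+z_i^2)$ and put $\pi_n:=2\sum_iz_i^{2n}/(2n)!$.
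The classes $\pi_n$ are polynomial generators of $H^*(BSO;\Q)$, and
\begin{equation}\label{eq:logs}
\log P=\sum_{n\ge1}(-1)^{n-1}(2n-1)!\,\pi_n,\qquad
\log \hat A=-\sum_{n\ge1}\frac{B_{2n}}{4n}\pi_n,\qquad
\log L=\sum_{n\ge1}\beta_n\pi_n,
\end{equation}
where $B_2=\frac16$, $B_4=-\frac1{30},\dots$ are the Bernoulli numbers and $\beta_n:=2^{2n}(2^{2n-1}-1)B_{2n}/2n$.

Set $Y(z):=e^z+e^{-z}-2$ and $f(Y):=1+c_1Y+c_2Y^2+\cdots$, where the $c_l$ are indeterminates.
The coefficients of $\prod_if(Y(z_i))$, as a series in the $c_l$, are the monomial symmetric functions of the $Y(z_i)$.
Hence the relations among Pontryagin numbers take the following form.

\begin{theorem}[\cite{St}]\label{thm:Stong}
Let $\varphi\in\Omega_{4N}\otimes\Q_p$.
\begin{enumerate}
\item If $p=2$, then $\varphi\in\Omega_{4N}\otimes\Z_2$ if and only if its Pontryagin numbers lie in $\Z_2$.
\item If $p$ is odd, then $\varphi\in\Omega_{4N}\otimes\Z_p$ if and only if $\varphi\big(\hat A\prod_if(Y(z_i))\big)$ lies in $\Z_p[c]:=\Z_p[c_1,c_2,\dots]$.
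\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:tn}
Let $p$ be odd and write $\prod_if(Y(z_i))=\exp(\sum_n t_n\pi_n)$.
Then $t_n\in\Z_p[c]$, and there are $\mu_1,\dots,\mu_N\in\Z_p[c]$ such that
\[
t_n\equiv\sum_{u=1}^N\mu_uu^{2n}\mod p^{2n-1}\qquad(1\le n\le N).
\]
\end{lemma}

\begin{proof}
This is Dwork's argument.
Let $\sigma$ be the substitution $c_l\mapsto c_l^p$.
The function $Y(pz)$ is an integer polynomial in $Y=Y(z)$ congruent to $Y^p$ modulo $p$. Hence
\[
\log f(Y(z))-\tfrac1p\log f^\sigma(Y(pz))\in Y\Z_p[c][[Y]].
\]
Each $Y^l$ is an integer combination of $Y(z),\dots,Y(lz)$.
Comparing the coefficients of $2z^{2n}/(2n)!$, we obtain $t_n-p^{2n-1}t_n^\sigma=\sum_u\mu_uu^{2n}$ for $n\le N$, with $\mu_u\in\Z_p[c]$.
Since $t_n$ and $t_n^\sigma$ have the same set of coefficients, both assertions follow.
\end{proof}

Set
\[
b_n:=(2^{2n-1}-1)\cdot\mathrm{numerator}(B_{2n}/4n).
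\]
Let $\Sigma_n\in\Omega_{4n}\otimes\Q$ be the element that vanishes on all decomposable classes and sends $\pi_n$ to the denominator of $B_{2n}/4n$.
By \eqref{eq:logs}, Theorem \ref{thm:Stong} and Lemma \ref{lem:tn},
\begin{equation}\label{eq:Sigma}
\Sigma_n\in\Omega_{4n},\qquad \sign\Sigma_n=2^{2n+1}b_n .
\end{equation}
Up to sign and a power of $2$, these are the classes of the almost parallelizable manifolds of Milnor and Kervaire \cite{MK}.

For $t$ and $\tau=(\tau_1,\dots,\tau_r)$ in $\Q$ or $\Q_p$, we define
\[
\Phi(t,\tau):=t^2\,[y^r]\exp\Big(\sum_{j=1}^r\tau_j\Sigma_{kj}\,y^j\Big).
\]
Since the classes $\pi_n$ are additive, the only monomial in them that is nonzero on $\prod_j\Sigma_{kj}^{a_j}$ is $\prod_j\pi_{kj}^{a_j}$, and its value is $\prod_ja_j!\,\Sigma_{kj}(\pi_{kj})^{a_j}$.
Therefore $\Phi(t,\tau)$ has the Pontryagin numbers of the data
\[
\pi_{kj}=\tau_j\Sigma_{kj}(\pi_{kj})\,y^j,\qquad \mu(y^r)=t^2 .
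\]
Thus the elements $\Phi(t,\tau)$ with $t\ne0$ are exactly those given by classes $p_i$ and a form $\mu$ as in Theorem \ref{thm:BS}.

\begin{definition}
The pair $(k,r)$ is \emph{solvable at $p$} if the closure of $\{\Phi(t,\tau)\mid t\in\Q_p^\times,\ \tau\in\Q_p^r\}$ contains an element of $\Omega_{4N}\otimes\Z_p$ of signature $1$.
\end{definition}

\begin{proposition}\label{prop:Hasse}
If $N\ge2$ and $(k,r)$ is solvable at every prime, then there is a simply connected rational projective space of type $(d,m)$.
\end{proposition}

\begin{proof}
Consider
\[
\Psi:=\Phi(t,\tau)+\frac{1-\sign\Phi(t,\tau)}{\sign\Sigma_N}\,\Sigma_N .
\]
It does not depend on $\tau_r$, so it is a polynomial function of $(t,\tau_1,\dots,\tau_{r-1})$ with rational coefficients.
It has signature $1$, and for $t\ne0$ it equals $\Phi(t,\tau)$ for a suitable value of $\tau_r$.

Let $U_p\subset\Q_p^r$ be the open set on which $\Psi\in\Omega_{4N}\otimes\Z_p$.
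If $\Phi(t,\tau)$ is close to an element of signature $1$, then so is $\Psi$.
Hence $U_p$ is nonempty by assumption.
Moreover, $U_p$ contains $\Z_p^r$ for all but finitely many $p$.
By the Chinese remainder theorem, there is a rational point with $t\ne0$ lying in every $U_p$.
At this point $\Psi\in\Omega_{4N}$, and Theorem \ref{thm:BS} applies.
\end{proof}

\section{Necessity}

Let $\kappa_n$ be the component of $\log P$ of degree $4n$. By \eqref{eq:logs},
\begin{equation}\label{eq:h}
\log L=\sum_{n\ge1}h_n\kappa_n,\qquad h_n:=(-1)^{n-1}\frac{2^{2n}(2^{2n-1}-1)B_{2n}}{(2n)!}.
\end{equation}
Since $v_2(B_{2n})=-1$ and $v_2((2n)!)=2n-\alpha(n)$, we have
\begin{equation}\label{eq:vh}
v_2(h_n)=\alpha(n)-1.
\end{equation}
We also use that the $L$-polynomials have odd denominators \cite[Lemma 1.5.2]{Hir}.
For rational projective planes, the next proposition is the restriction found in \cite{FS}.

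\begin{proposition}\label{prop:nec}
If a rational projective space $M$ of type $(d,m)$ exists, then $2^{s-1}\mid r$.
\end{proposition}

\begin{proof}
On $M$ we have $P=1+p_k+p_{2k}+\cdots$.
By Newton's formulas, $j\kappa_{kj}$ is an integer polynomial in $p_k,\dots,p_{kj}$.
Applying to \eqref{eq:h} the derivation that multiplies degree $4kj$ by $j$, we obtain
\[
r\,L_{kr}=\sum_{j=1}^r h_{kj}\,(j\kappa_{kj})\,L_{k(r-j)} .
\]
Evaluate both sides on $[M]$.
The left side gives $\pm r$ by the signature theorem.
The right side has $2$-adic valuation at least $s-1$ by \eqref{eq:vh}.
\end{proof}

\section{Sufficiency}

In this section $k$ is fixed, and ``large'' means larger than a constant depending on $k$ unless stated otherwise.

\subsection{The prime $2$}

\begin{proposition}\label{prop:two}
The pair $(k,r)$ is solvable at $2$ for all large $r$ divisible by $2^{s-1}$.
If $k$ is a power of $2$, it is solvable at $2$ for all $r$.
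\end{proposition}

\begin{proof}
For $P\in1+y\Z_2[[y]]$, regard the coefficient of $y^j$ as $p_{kj}$, and let $\mathcal L(P)\in1+y\Z_2[[y]]$ be the corresponding total $L$-class.
The map $\mathcal L$ is multiplicative.
By Theorem \ref{thm:Stong}(1), it suffices to find $P$ with $[y^r]\mathcal L(P)=1$.

Step 1.
Let $E(z)=\exp(\sum_{i\ge0}z^{2^i}/2^i)\in\Z_2[[z]]$ be the Artin--Hasse exponential.
For $l\ge1$ put
\[
G_l:=\mathcal L(E(y^l))=\exp\Big(\sum_{i\ge0}h_{kl2^i}\,y^{l2^i}/2^i\Big),\qquad e_l:=l\cdot2^{\alpha(kl)-1}.
\]
We claim that the lowest term of $G_l-1$ modulo $2$ is $y^{e_l}$.
We can write $G_l=\prod_{i\ge0}E(\theta_iy^{l2^i})$, where the $\theta_i\in\Q_2$ are defined recursively by
\[
\sum_{a=0}^i2^a\theta_a^{2^{i-a}}=h_{kl2^i}\qquad(i\ge0).
\]
Since $G_l$ has coefficients in $\Z_2$, induction gives $\theta_i\in\Z_2$.
The right side has valuation $\alpha(kl)-1$ for all $i$.
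If all $\theta_a$ were even, the valuation of the left side would tend to infinity.
If $\theta_a$ is the first odd one, that valuation is $a$ for all sufficiently big $i$.
Hence $a=\alpha(kl)-1$, which proves the claim.

Step 2.
Let $\Gamma$ be the additive monoid generated by the $e_l$.
Every $e_l$ is divisible by $2^{s-1}$.
The number $e_1$ is a power of $2$, and $e_l=2^{s-1}l$ for some odd $l$.
Thus $\Gamma$ contains all large multiples of $2^{s-1}$.
Since $e_{2l}=2e_l$, all large numbers of the form $2^i$ or $3\cdot2^i$ occur among the $e_l$.
For large $r$, one of them lies in $(r/2,3r/4]$.
Hence, for large $r$ divisible by $2^{s-1}$, there is an $l$ with
\begin{equation}\label{eq:el}
e_l>r/2,\qquad r-e_l\in\Gamma .
\end{equation}
If $k$ is a power of $2$, then $e_{2^i}=2^i$ for all $i\ge0$, and \eqref{eq:el} can be achieved for every $r$.

Write $r-e_l=\sum_ie_{l_i}$.
By Step 1, the coefficient of $y^r$ in $(G_l-1)\prod_i(G_{l_i}-1)$ is odd.
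Expanding the product over $i$, we find $P_0\in1+y\Z_2[[y]]$ such that $[y^r]\,\mathcal L(P_0)(G_l-1)$ is odd.

Step 3.
For $w\in\Z_2$, consider the polynomial function
\[
g(w):=[y^r]\,\mathcal L\big(P_0E(y^l)^w\big)=\sum_{i=0}^r g_i\binom wi,\qquad g_i:=[y^r]\,\mathcal L(P_0)(G_l-1)^i .
\]
Write $G_l-1=2U+y^{e_l}V$ with $U,V\in\Z_2[[y]]$. As $2e_l>r$,
\[
(G_l-1)^i\equiv2^iU^i+i\,2^{i-1}U^{i-1}Vy^{e_l}\mod y^{r+1}.
\]
So $g_i/i!\in2\Z_2$ for $i\ge2$.
Therefore $g\in\Z_2[w]$ and $g\equiv g_0+w\bmod2$.
By Hensel's lemma, $g$ takes the value $1$.
\end{proof}

\subsection{Good indices}

Let $p$ be an odd prime.
We call $j\ge1$ \emph{good} if $p\nmid b_{kj}$, that is, if $\sign\Sigma_{kj}$ is a unit in $\Z_p$. Put
\[
J:=\frac{p-1}{\gcd(p-1,2k)}\le\frac{p-1}2 .
\]
Every multiple $j$ of $J$ is good.
Indeed, $p$ then divides the denominator of $B_{2kj}$, and $2^{2kj-1}\equiv\frac12\not\equiv1\bmod p$.

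\begin{lemma}\label{lem:vertex}
Suppose that $r=j+ai$, where $i$ and $j$ are good, $a\ge0$ and $j>r/2$. Then $(k,r)$ is solvable at $p$.
In particular, this is so if $r$ is good, or if $1$ is good and $J\le r$.
\end{lemma}

\begin{proof}
Choose a unit $c\in\Z_p$ such that $\varphi=c\,\Sigma_{kj}\Sigma_{ki}^a$ has signature $1$.
If $a=0$, then $\varphi=\Phi(1,(0,\dots,0,c))$.
Otherwise take $\tau_i=\varepsilon$, $\tau_j=c\,a!\,\varepsilon^{-a}$, and let the other coordinates be zero.
Then $\Phi(1,\tau)$ tends to $\varphi$ as $\varepsilon\to0$.
For the last assertion, take $i=1$ and let $j$ be the largest multiple of $J$ not exceeding $r$.
\end{proof}

If no good index lies in $(r/2,r]$, the requirement that $\mu(y^r)$ be a square is harder to meet.
The next lemma shows that a smaller good index is enough when $p$ is big.

\begin{lemma}\label{lem:Weil}
Suppose that $1$, $2$ and $j$ are good, where $2\le j\le r$, and put $q=\lfloor r/j\rfloor$.
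If $p>2r$ and $p>q^2$, then $(k,r)$ is solvable at $p$.
\end{lemma}

\begin{proof}
Put $H_n(u):=[y^n]\exp(uy+y^2)$ for $n\le r$, and
\[
F(u,w):=[y^r]\exp(uy+y^2+wy^j)=\sum_{i=0}^qH_{r-ij}(u)\frac{w^i}{i!}.
\]
These polynomials have coefficients in $\Z_p$ because $p>r$.
For any $u,w\in\Z_p$ there is $\tau\in\Z_p^r$ with $\sign\Phi(1,\tau)=F(u,w)$, and $\Phi(1,\tau)\in\Omega_{4N}\otimes\Z_p$.
So it suffices to show that $F$ takes a nonzero square value over $\F_p$, since we may then take $t^2=1/F(u,w)$.
We work over $\F_p$ from now on.

The polynomial $H_n$ has degree $n$, and
\[
H_n'=H_{n-1},\qquad nH_n=uH_{n-1}+2H_{n-2}.
\]
A multiple root of $H_r$ would therefore be a root of $H_{r-1},\dots,H_0=1$. Thus $H_r$ is squarefree.

Let $\rho=r-qj$, and let $a(u)=H_\rho(u)/q!$ be the leading coefficient of $F$ in $w$.
We claim that there is $u_0\in\F_p$ with $a(u_0)\ne0$ such that $F(u_0,w)$ is not a constant multiple of a square.
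This is clear if $q$ is odd, so let $q$ be even.
The polynomial $\tilde F(u,z)=a^{q-1}F(u,z/a)$ is monic of degree $q$ in $z$, and its coefficient of $z^{q-i}$ has degree at most $i(\rho+j)$ in $u$.
There is a unique expression
\[
\tilde F=G^2+R\quad\text{in }\F_p[u][z],\qquad G\text{ monic of degree }q/2,\qquad \deg_zR<q/2 ,
\]
and every coefficient of $R$ has degree at most $q(\rho+j)$ in $u$.

Suppose that $R=0$.
By Gauss's lemma, $F=C(u)\,G_1(u,w)^2$ for some polynomials $C$ and $G_1$.
Setting $w=0$ and using that $H_r$ is squarefree, we get $\deg C=r$.
This is impossible because $C$ divides $H_\rho$.
Hence $R$ has a nonzero coefficient.
Its product with $a$ has degree at most $\rho+q(\rho+j)=r+q\rho<2r<p$, so this product is nonzero at some $u_0\in\F_p$.
By the uniqueness of the expression above, $\tilde F(u_0,z)$ is not a square. This proves the claim.

By Weil's bound \cite[Theorem 5.41]{LN}, the sum over $w\in\F_p$ of the Legendre symbols of $F(u_0,w)$ has absolute value at most $(q-1)\sqrt p$.
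The number of $w$ for which $F(u_0,w)$ is a nonzero square is therefore at least
\[
\tfrac12\big(p-q-(q-1)\sqrt p\,\big)=\tfrac12(\sqrt p-q)(\sqrt p+1)>0.\qedhere
\]
\end{proof}

\subsection{Large primes}

To apply Lemma \ref{lem:Weil}, we must show that a prime cannot divide $b_{kj}$ for too long a range of $j$.
We use the expansion
\begin{equation}\label{eq:sinh}
\frac z{\sinh z}=\sum_{n\ge0}a_nz^{2n},\qquad a_n=\frac{(2-2^{2n})B_{2n}}{(2n)!}.
\end{equation}
For $0<2n<p-1$, the number $a_n$ lies in $\Z_p$, and it is a unit if and only if $p\nmid b_n$.
Let $\mathcal O$ be the ring of integers of a finite extension of $\Q_p$ containing the $2k$-th roots of unity, and let $\mathfrak p$ be its maximal ideal.

\begin{lemma}\label{lem:zero}
Let $\mathcal E(z)=\sum_\omega Q_\omega(z)e^{\omega z}$ be a finite sum, where the $\omega\in\mathcal O$ are distinct modulo $\mathfrak p$ and $Q_\omega\in\mathcal O[z]$ has degree at most $d_\omega<p$.
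If some $Q_\omega$ is nonzero modulo $\mathfrak p$, then $\mathcal E^{(n)}(0)\notin\mathfrak p$ for some $n<\sum_\omega(d_\omega+1)$.
\end{lemma}

\begin{proof}
Writing $Q_\omega=\sum_iQ_{\omega,i}z^i$, we have
\[
\sum_{n\ge0}\mathcal E^{(n)}(0)\,z^{-n-1}=\sum_{\omega,i}\frac{i!\,Q_{\omega,i}}{(z-\omega)^{i+1}} .
\]
Modulo $\mathfrak p$, this is a nonzero rational function whose denominator has degree at most $\sum_\omega(d_\omega+1)$.
Its order of vanishing at infinity is at most that number.
\end{proof}

\begin{proposition}\label{prop:large}
For large $r$, the pair $(k,r)$ is solvable at every prime $p>2r+1$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $2k$-th root of unity, and put
\[
g(z):=\sum_{l=0}^{k-1}\frac{\zeta^lz}{\sinh(\zeta^lz)}=k\sum_{j\ge0}a_{kj}z^{2kj},\qquad D(z):=\prod_{l=0}^{k-1}\sinh(\zeta^lz).
\]
Both $D$ and $gD/z$ are $\Z[\zeta,\frac12]$-linear combinations of exponentials $e^{\omega z}$, where $\omega=\sum_l\epsilon_l\zeta^l$ and $\epsilon_l\in\{0,\pm1\}$.
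There are at most $3^k$ such $\omega$.
Since $p$ is large, we may assume that they remain distinct modulo $\mathfrak p$, that the nonzero coefficients of $D$ are units, and that $1$ and $2$ are good.

Let $R=\lfloor r/k\rfloor\ge2$, so that $2kR<p-1$, and let $j$ be the largest good index with $j\le R$.
Let $Q$ be the Taylor polynomial of $g$ of degree $2kj$, and put $\mathcal E=QD-gD$.
The coefficients of $Q-g$ up to degree $2kR$ lie in $\mathfrak p$, so $\mathcal E^{(n)}(0)\in\mathfrak p$ for $n\le2kR$.
The polynomial $Q$ has degree greater than $1$ and its leading coefficient is a unit.
Hence Lemma \ref{lem:zero} applies to $\mathcal E$ and gives
\[
2kR+1<3^k(2kj+1).
\]
It follows that $r/j<k(R+1)/j\le2k\cdot3^k$.
This bound depends only on $k$, so Lemma \ref{lem:Weil} applies for large $r$.
\end{proof}

\subsection{A fixed odd prime}

If $p$ divides $b_k$, we do not know that $r$ is a sum of good indices.
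We then use combinations of products $\Sigma_n\Sigma_{N-n}$ that are integral although their coefficients need not be.

Put $T_n:=(1+p)^{2n}-1$. Fix a nonzero even residue class modulo $p-1$, and let $2n>0$ run through this class.
By Iwasawa's construction of $p$-adic $L$-functions \cite[Theorems 5.11 and 7.10]{Wa}, there is a series $g\in\Z_p[[T]]$ such that
\begin{equation}\label{eq:Iw}
(1-p^{2n-1})B_{2n}/2n=g(T_n).
\end{equation}
The Ferrero--Washington theorem \cite{FW} says that $g\not\equiv0\bmod p$.
If $u$ is an integer prime to $p$, then on the same class $u^{2n}$ is a constant unit times $(1+T_n)^{\lambda_u}$ for some $\lambda_u\in\Z_p$, and $\lambda_2\ne0$.
This gives the following two facts, in which the series depend on the residue class.
\begin{enumerate}
\item[(a)] There is a series in $\Z_p[[T]]$, nonzero modulo $p$, whose value at $T_n$ is congruent to $\beta_n$ modulo $p^{2n-1}$.
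\item[(b)] By Lemma \ref{lem:tn}, there is a series in $\Z_p[c]\otimes\Z_p[[T]]$ whose value at $T_n$ is congruent to $t_n':=t_n-B_{2n}/4n$ modulo $p^{2n-1}$ for $n\le N$.
\end{enumerate}

\begin{proposition}\label{prop:fixed}
Let $p$ be an odd prime. Then $(k,r)$ is solvable at $p$ for all even $r$ larger than a constant depending on $k$ and $p$.
\end{proposition}

\begin{proof}
If $J\mid r$, then $r$ is good and Lemma \ref{lem:vertex} applies.
Otherwise $J\ge3$ because $r$ is even, and we can choose a residue class $a$ modulo $p-1$ with $a\not\equiv0,r\bmod J$.
For $n=ka$, neither $2n$ nor $2(N-n)$ is divisible by $p-1$. Moreover,
\[
T_{N-n}=(1+p)^{2N}(1+T_n)^{-1}-1 .
\]
By (a), the product $\beta_n\beta_{N-n}$ is thus approximated by the value at $T_n$ of a series $g_\beta\in\Z_p[[T]]$ that is nonzero modulo $p$.
Let $\lambda$ be the order in $T$ of $g_\beta\bmod p$.
It is the sum of the orders of two of the finitely many series in (a), so it is bounded in terms of $p$.
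By (b), the product $t'_nt'_{N-n}$ is likewise approximated by the value at $T_n$ of a series with coefficients in $\Z_p[c]$.
For $N/3<n<N/2$, both errors have valuation at least $2N/3-1$.

If $r$ is big enough, we can choose the representative $a$ so that the numbers $a+i(p-1)$ with $0\le i\le\lambda$ all lie in $(r/3,r/2)$. Put
\[
n_i:=k\big(a+i(p-1)\big),\qquad w_i:=\prod_{l\ne i}(T_{n_i}-T_{n_l})^{-1}.
\]
Since $v_p(T_{n_i}-T_{n_l})=1+v_p(k(i-l))$, the valuations of the $w_i$ are bounded in terms of $k$ and $p$.
The sum $\sum_iw_iT_{n_i}^e$ is zero for $e<\lambda$.
For $e\ge\lambda$, it is the complete symmetric polynomial of degree $e-\lambda$ in the numbers $T_{n_i}\in p\Z_p$.
Hence, for any series $G$ with integral coefficients,
\begin{equation}\label{eq:divdiff}
\sum_iw_iG(T_{n_i})\ \text{ is integral and congruent to }[T^\lambda]G\text{ modulo }p.
\end{equation}

Define $\varphi\in\Omega_{4N}\otimes\Q_p$ by $\varphi(\pi_{n_i}\pi_{N-n_i})=w_i$, and let $\varphi$ vanish on all other monomials in the $\pi_n$. Then
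\[
\varphi\Big(\hat A\prod_lf(Y(z_l))\Big)=\sum_iw_i\,t'_{n_i}t'_{N-n_i},\qquad
\sign\varphi=\sum_iw_i\,\beta_{n_i}\beta_{N-n_i}.
\]
If $r$ is big enough, the errors above remain divisible by $p$ after multiplication by $w_i$.
So \eqref{eq:divdiff} and Theorem \ref{thm:Stong}(2) show that $\varphi\in\Omega_{4N}\otimes\Z_p$ and that $\sign\varphi$ is a unit.

Finally, $\varphi/\sign\varphi=\sum_iw_i'\,\Sigma_{n_i}\Sigma_{N-n_i}$ for some $w_i'\in\Q_p$.
Take $\tau_{n_i/k}=1$ and $\tau_{r-n_i/k}=w_i'$, and let the other coordinates be zero.
Any three of these indices have sum greater than $r$, so $\Phi(1,\tau)=\varphi/\sign\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:nec}.
For the converse we may assume $d\ge6$, in view of $\C P^m$ and $\mathbb HP^m$.
Let $r$ be large and divisible by $2^{s-1}$.
Then $r$ is even: either $r=m$, or $k>1$ is odd and so $s\ge2$.

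The pair $(k,r)$ is solvable at $2$ by Proposition \ref{prop:two}, and at the finitely many odd primes dividing $b_k$ by Proposition \ref{prop:fixed}.
At any other odd prime $p$, the index $1$ is good.
If $J\le r$, Lemma \ref{lem:vertex} applies.
If $J>r$, then $p>2r+1$ and Proposition \ref{prop:large} applies.
The theorem now follows from Proposition \ref{prop:Hasse}.
\end{proof}

\section{The case $d=8$}

\begin{proof}[Proof of Theorem \ref{thm:oct}]
The case of odd $m$ was recalled in the introduction, and $\mathbb OP^2$ covers $m=2$.
So let $k=2$ and let $r=m\ge4$ be even.
By Propositions \ref{prop:Hasse} and \ref{prop:two}, it suffices to prove solvability at each odd prime $p$.
We may assume that $r$ is not good.
Since $|b_2|=7$ and $|b_4|=127$, the indices $1$ and $2$ are good unless $p=7$ or $127$.
These two primes are regular, so by Kummer's congruences they divide no numerator of $B_{2n}/4n$.

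Case 1: $p=7$.
An index $j$ fails to be good exactly when $2^{4j-1}\equiv1\bmod7$, that is, when $j\equiv1\bmod3$.
If $r>4$, apply Lemma \ref{lem:vertex} to $r=(r-2)+2$.
If $r=4$, take $\tau_2=1/\sign\Sigma_4$ and let the other coordinates be zero.
Then $\sign\Phi(t,\tau)=t^2/2$, and $2$ is the square of a unit in $\Z_7$.

Case 2: $p=127$.
An index $j$ fails to be good exactly when $j\equiv2\bmod7$.
Apply Lemma \ref{lem:vertex} to $r=(r-1)+1$.

Case 3: $p\ne7,127$ and $p\le4r+1$.
By Lemma \ref{lem:vertex}, we may assume $J>r$.
Then $p\equiv3\bmod4$ and $p>2r+1$, so $j=(p+1)/4$ lies in $(r/2,r]$.
We have $4j\equiv2\bmod p-1$.
Hence $2^{4j-1}-1\equiv1$ and, by Kummer's congruence, $B_{4j}/4j\equiv\frac1{12}\bmod p$.
Thus $j$ is good, and Lemma \ref{lem:vertex} applies with $i=1$.

Case 4: $p\ne7,127$ and $p\ge4r+3$.
Let $j\ge2$ be the largest good index with $j\le r$.
Let $Q$ be the Taylor polynomial of degree $4j$ of $z/\sinh z+z/\sin z=2\sum_ia_{2i}z^{4i}$, and put
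\[
\mathcal E(z)=Q(z)\sinh z\sin z-z(\sin z+\sinh z).
\]
As in the proof of Proposition \ref{prop:large}, we have $\mathcal E^{(n)}(0)\in\mathfrak p$ for $n\le4r+2$.
Only degrees congruent to $2$ modulo $4$ occur in $\mathcal E$, so this holds for $n\le4r+5$.
The exponents $\pm1\pm\sqrt{-1}$, $\pm1$, $\pm\sqrt{-1}$ are distinct modulo $\mathfrak p$ because $p>5$.
Lemma \ref{lem:zero} gives
\[
4r+6<4(4j+1)+8 .
\]
Hence $r\le4j+1$ and $\lfloor r/j\rfloor\le4$.
Since $p\ge19$, Lemma \ref{lem:Weil} applies.
\end{proof}

\section{Almost complex structures}

We prove Theorem \ref{thm:ac} with Adams operations, in the manner of Adams and Atiyah \cite{AA}.
Let $M$ be an almost complex rational projective space of type $(2\delta,m)$ with $\delta\ge3$.
Put $n=\delta m$ and $\xi=TM-n\in K(M)$. For a prime $p$, let
\[
\Lambda_j:=\{\ch_j(\eta)\mid\eta\in K(M)\otimes\Z_{(p)},\ \ch_i(\eta)=0\text{ for }i<j\}.
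\]
Then $\Lambda_i\Lambda_j\subset\Lambda_{i+j}$, and every element of $\Lambda_n$ takes a value in $\Z_{(p)}$ on $[M]$ by the Riemann--Roch integrality theorem.
With $\gamma_j:=(-1)^{j-1}(j-1)!\ch_j(\xi)$, the total Chern class of $M$ is $\exp(\sum_j\gamma_j)$.
The top Chern number is the Euler characteristic, so
\begin{equation}\label{eq:euler}
m+1=\sum_{\sum ja_j=n}\ \Big(\prod_j\frac{\gamma_j^{a_j}}{a_j!}\Big)[M].
\end{equation}

\begin{lemma}\label{lem:three}
If $4\mid\delta$, then $v_3(m+1)\ge n/16+1/2$.
\end{lemma}

\begin{proof}
Take $p=3$ and $j=4l$.
The Chern character of $\prod_{i=1}^{l-1}(\psi^2-2^{4i})\,\xi$ vanishes below degree $2j$, and in that degree it is $\prod_{i=1}^{l-1}(2^{4l}-2^{4i})\ch_j(\xi)$.
This factor has valuation $l-1+v_3((l-1)!)=v_3((3l-1)!)$. Hence
\[
\gamma_j\in\frac{(4l-1)!}{(3l-1)!}\,\Lambda_j\subset3\cdot l!\,\Lambda_j .
\]
We have $1+v_3(l!)\ge1+\lfloor l/3\rfloor\ge1/2+j/16$, while $v_3(a!)\le(a-1)/2$ for $a\ge1$.
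The lemma follows from \eqref{eq:euler}.
\end{proof}

\begin{lemma}\label{lem:twoadic}
If $\delta$ has an odd divisor $e\ge3$, then $v_2(m+1)\ge n/6+1/2$. Moreover, $(\delta,m)\ne(3,3)$.
\end{lemma}

\begin{proof}
Take $p=2$ and $j=el$, and put $X_i=(2i-1)^e$ for $1\le i\le l$. The operator
\[
\sum_{i=1}^l\frac{\psi^{2i-1}}{X_i\prod_{i'\ne i}(X_i-X_{i'})}
\]
acts by $0$ on $\ch_e,\dots,\ch_{e(l-1)}$ and by $1$ on $\ch_{j}$.
Since $v_2(X_i-X_{i'})=1+v_2(i-i')$, its denominators have valuation at most $l-1+v_2((l-1)!)=v_2((2l-1)!)$. Hence
\[
(2l-1)!\ch_j(\xi)\in\Lambda_j,\qquad \gamma_j\in2^{w_j}\Lambda_j,\quad\text{where } w_j:=v_2\big(2l(2l+1)\cdots(el-1)\big).
\]

We claim that $w_j\ge1+j/6$ unless $j=3$.
If $e\ge5$, this follows by counting the $\lceil(e-2)l/2\rceil$ even factors.
If $e=3$, then $w_6=2$, $w_9=4$, and $w_{3l}\ge1+v_2(l!)\ge1+l/2$ for $l\ge4$.
Thus, for $j\ne3$ and $a\ge1$, the class $\gamma_j^a/a!$ is divisible in $\Lambda_{aj}$ by a power of $2$ with exponent at least $aj/6+1$.

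It remains to treat $j=e=3$.
The Chern character of $\lambda^2\xi+4\xi$ vanishes below degree $12$, and in that degree it is $\frac12\ch_3(\xi)^2-28\ch_6(\xi)$.
As $2\ch_6(\xi)\in\Lambda_6$, we get $\ch_3(\xi)^2\in2\Lambda_6$.
Since $\gamma_3=2\ch_3(\xi)$, the class $\gamma_3^a/a!$ is divisible by a power of $2$ with exponent $\alpha(a)+\lfloor a/2\rfloor\ge(a+1)/2$.
The first assertion now follows from \eqref{eq:euler}.

If $(\delta,m)=(3,3)$, these estimates show that $\gamma_9$, $\gamma_3\gamma_6$ and $\gamma_3^3/6$ all lie in $8\Lambda_9$.
This contradicts $m+1=4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ac}]
Let $\delta\ge3$.
If $\delta$ has an odd divisor greater than $1$, Lemma \ref{lem:twoadic} gives
\[
v_2(m+1)\ge(\delta m+3)/6\ge(m+1)/2 .
\]
This forces $\delta=3$ and $m\in\{1,3\}$, and the same lemma excludes $m=3$.

Otherwise $4\mid\delta$, and Lemma \ref{lem:three} gives
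\[
v_3(m+1)\ge(\delta m+8)/16\ge(m+2)/4 .
\]
This forces $(\delta,m)=(4,2)$.
That case is impossible, because a closed almost complex manifold of positive dimension with total Betti number three has dimension $4$ \cite{Hu}.
\end{proof}

\end{document}
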